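\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Pre}{\mathrm{Pre}_1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\Hs}{H_{\preceq}}
\newcommand{\Hb}{H_{\simeq}}

\title{Algorithms for Game Metrics without Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Chatterjee, de Alfaro, Majumdar and Raman proved that, in turn-based games and
MDPs, one step of the simulation or bisimulation metric is computable in
polynomial time, and that the metric itself can be compared with a rational,
and approximated, in PSPACE. Their proof uses a minimax theorem, Kantorovich
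duality, and a decision procedure for the reals. We give a proof that uses none
of these. The definition of the one-step distance is already a maximum of linear
programs, in which the previous distance occurs only on the right-hand side.
Cramer's rule then shows that the least fixpoint is rational of polynomial size,
so it can be guessed and checked. This gives membership in NP, and exact
computation in polynomial space. The same approach yields short proofs of their
results on kernels and on concurrent games, where the time bound drops from
$|G|^{\calo(|G|^5)}$ to $|G|^{\calo(|G|^3)}$.
\end{abstract}

\section{Introduction}

A game metric measures how far apart two states of a stochastic game are in
behavior. The simulation and bisimulation metrics of de Alfaro, Majumdar, Raman
and Stoelinga \cite{dAMRS08} do so by bounding the amount by which a
quantitative $\mu$-calculus formula can differ at the two states. Each metric is
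the least fixpoint of a one-step operator $H$, and its pairs at distance zero
form its \emph{kernel}. The basic algorithms for these objects are due to
Chatterjee, de Alfaro, Majumdar and Raman \cite{CdAMR10}, who treat Markov
decision processes (MDPs), turn-based games, and concurrent games.

\medskip\noindent{\bf Algorithmic results.}
Our subject is the main theorem of \cite{CdAMR10}, which is the first item below.
The other three algorithmic results of that paper follow with little further
work, so we prove them as well.
\begin{enumerate}
\item \emph{Turn-based games and MDPs.} The operator $H$ is computable in
polynomial time by linear programming (LP). The distance between two states can
be compared with a rational, and approximated, in PSPACE. We obtain NP for the
comparison, and the exact value in place of an approximation
(Theorems~\ref{thm-step} and~\ref{thm-exact}).
\item \emph{Concurrent games.} The comparison can be decided in exponential time.
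We reduce the exponent from $\calo(|G|^5)$ to $\calo(|G|^3)$, where $|G|$ is the
size of the game (Theorem~\ref{thm-conc}).
\item \emph{Hardness.} Values of concurrent reachability games are simulation
distances (Theorem~\ref{thm-reach}).
\item \emph{Kernels.} These are computable in polynomial time for turn-based
games and MDPs; with $n$ states and boundedly many moves, $\calo(n^4)$
operations suffice for bisimulation (Theorem~\ref{thm-kernel}). For concurrent
games we reduce the exponent from $\calo(|G|^3)$ to $\calo(|G|)$
(Theorem~\ref{thm-conc}).
\end{enumerate}
We do not revisit the payoff bounds of \cite[Section~3]{CdAMR10}.

The proof of the main theorem consists of Lemma~\ref{lem-stable} and
Section~\ref{sec-metrics}. The one-step distance is a supremum over valuations
$k$, subject to $k(u)-k(v)\le d(u,v)$. In \cite{CdAMR10} the objective is
expanded over mixed moves, which makes it bilinear. Linearity is then restored
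by exchanging the optimization over $k$ with that over a mixed move, and by
dualizing $k$ into a coupling of two distributions. The fixpoint is handled by
Canny's algorithm \cite{Canny88} for the existential theory of the reals.

We keep $k$, and introduce neither mixed moves nor couplings. All constraints
are then linear in $k$ and $d$ \emph{jointly}, whereas the cost of a coupling is
bilinear in the coupling and $d$. As a result the condition $H(d)\le d$ is a
Boolean combination of linear inequalities, and its least solution solves a
linear system. The only outside facts needed are three textbook statements about
linear programs and determinants.

\medskip\noindent{\bf Earlier work.}
The NP bound is not new for MDPs. Fu \cite{Fu12} showed that their bisimulation
distances are rational and that the comparison is in NP${}\cap{}$coNP; we do not
reprove the coNP part. For probabilistic automata, Bacci et al.\ \cite{BBL21}
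describe the distances by a simple stochastic game built on the vertices of
coupling polytopes, and survey the related complexity results. Our argument
needs no such polytopes and no auxiliary game.

Optimizing over valuations is also a known idea. It is one of the two dual forms
of the LP of van Breugel and Worrell \cite{vBW01} for Markov chains. The closest
work to our one-step algorithm is that of Wild et al.\ \cite{WSNKF25}, who prove
a duality theorem for convex sets of distributions and use its valuation side to
compute distances. Replacing a minimum by an extra variable is standard in LP,
and our use of Cramer's rule is the usual small-solution argument for linear real
arithmetic \cite{FR75,Sontag85}. What we contribute is the observation that
these devices apply directly to the definition of the game metrics, and settle
the fixpoint as well as the single step.

\section{Definitions}

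\noindent{\bf Game structures.}
Fix an interval $[\theta_1,\theta_2]$ of length $\theta>0$. A \emph{game
structure} $G$ has a set $S$ of $n$ states. At a state $s$, player $i\in\{1,2\}$
has a nonempty set $\Gamma_i(s)$ of at most $m$ moves, and each pair of moves
$a,b$ determines a distribution $\delta(s,a,b)$ on $S$. A \emph{valuation} is a
map $S\to[\theta_1,\theta_2]$. The structure comes with a fixed finite set of
valuations, its \emph{observation variables}, and $p(s,t)$ denotes the largest
value of $|q(s)-q(t)|$ over these variables $q$. All numerical inputs are
rationals in binary, and $|G|$ is the length of the encoding of $G$.

The structure is \emph{turn-based} if each state has an owner, whose opponent has
a single move there, and some observation variable equals $\theta_i$ at the
states owned by player $i$. It is an \emph{MDP} if one player has a single move
at every state; the other player then owns all states. In both cases $p(s,t)=0$
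implies that $s$ and $t$ have the same owner. General structures are called
\emph{concurrent}.

\medskip\noindent{\bf Predecessor operator.}
Let $\D_i(s)$ be the set of distributions on $\Gamma_i(s)$, the \emph{mixed
moves}. For a valuation $k$, put $\E_s^{a,b}(k)=\sum_u\delta(s,a,b)(u)\,k(u)$,
extend this bilinearly to mixed moves, and let
\[
\Pre(k)(s)=\sup_{x\in\D_1(s)}\ \inf_{y\in\D_2(s)}\E_s^{x,y}(k).
\]

\noindent{\bf Metrics.}
A \emph{directed metric} is a nonnegative function on $S^2$ that vanishes on the
diagonal and satisfies the triangle inequality. For any $d:S^2\to\R_{\ge0}$, let
$C(d)$ be the set of valuations $k$ with $k(u)-k(v)\le d(u,v)$ for all $u,v$.
It contains the constant valuations. Writing $\sqcup$ for maximum, define
\begin{align*}
\Hs(d)(s,t)&=p(s,t)\sqcup\sup_{k\in C(d)}\bigl(\Pre(k)(s)-\Pre(k)(t)\bigr),\\
\Hb(d)(s,t)&=\Hs(d)(s,t)\sqcup\Hs(d)(t,s).
\end{align*}
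The \emph{simulation metric} $[s\preceq_1t]$ and the \emph{bisimulation metric}
$[s\simeq_gt]$ are the least fixpoints of $\Hs$ and $\Hb$ among directed metrics,
ordered pointwise. The metrics of player~2 are obtained by exchanging the players.

Call a function $d:S^2\to\R$ \emph{stable} if $d\ge p$ and $\Hs(d)\le d$. It need
not be a metric. The following is the Knaster--Tarski argument.

\begin{lem}\label{lem-stable}
The simulation metric is the least stable function, and the bisimulation metric
is the least symmetric stable function.
\end{lem}

\begin{proof}
The operator $H=\Hs$ is monotone. Each $H(d)$ is a directed metric between $p$
and $\theta$, since suprema preserve the triangle inequality. In particular the
constant $\theta$ is stable. Let $d^*$ be the pointwise infimum of the stable
functions. For stable $d$ we have $H(d^*)\le H(d)\le d$, so $H(d^*)\le d^*$.
By monotonicity $H(d^*)$ is stable, so $d^*\le H(d^*)$. Thus $d^*$ is a fixpoint
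and a directed metric, and it is the least fixpoint because all fixpoints are
stable. For bisimulation, repeat this with $H=\Hb$ and symmetric functions, for
which $\Hb(d)\le d$ is equivalent to $\Hs(d)\le d$.
\end{proof}

\section{Algorithms for Turn-Based Games and MDPs}

We use the following facts, all found in \cite{Schrijver86}.
\begin{enumerate}
\item[(F1)] Rational linear programs can be solved in polynomial time.
\item[(F2)] If an LP in $N$ variables has a finite optimum and its feasible set
contains no line, then some optimal point satisfies $N$ linearly independent
constraints with equality.
\item[(F3)] The inverse of a nonsingular rational matrix has bit size polynomial
in that of the matrix (Cramer's rule).
\end{enumerate}

\subsection{Algorithms for the metrics}\label{sec-metrics}

At every state $u$ of a turn-based game or MDP only one player has a choice, and
that player loses nothing by choosing a pure move. Hence
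\[
\Pre(k)(u)=\max_{a\in\Gamma_1(u)}\min_{b\in\Gamma_2(u)}\E_u^{a,b}(k)
          =\min_{b\in\Gamma_2(u)}\max_{a\in\Gamma_1(u)}\E_u^{a,b}(k).
\]
Using the first form at $s$ and the second at $t$ gives
\begin{equation}\label{eq-maxmin}
\Pre(k)(s)-\Pre(k)(t)=
\max_{\substack{a\in\Gamma_1(s)\\ b'\in\Gamma_2(t)}}\
\min_{\substack{b\in\Gamma_2(s)\\ a'\in\Gamma_1(t)}}
\bigl(\E_s^{a,b}(k)-\E_t^{a',b'}(k)\bigr).
\end{equation}
For each $s,t,a,b'$, consider the LP in the $n+1$ variables $k,z$:
\begin{equation}\label{eq-lp}
\begin{array}{lll}
\text{maximize } z\text{ subject to}
 &\theta_1\le k(u)\le\theta_2 & (u\in S),\\[2pt]
 &k(u)-k(v)\le d(u,v) & (u,v\in S),\\[2pt]
 &z\le\E_s^{a,b}(k)-\E_t^{a',b'}(k) & (b\in\Gamma_2(s),\ a'\in\Gamma_1(t)).
\end{array}
\end{equation}

\begin{thm}[One-step distance]\label{thm-step}
For turn-based games and MDPs, and any $d\ge0$, the value $\Hs(d)(s,t)$ is the
maximum of $p(s,t)$ and the optima of the programs \eqref{eq-lp} over
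$a\in\Gamma_1(s)$ and $b'\in\Gamma_2(t)$. For rational $d$, both $\Hs(d)$ and
$\Hb(d)$ are therefore computable in polynomial time.
\end{thm}

\begin{proof}
The first two lines of \eqref{eq-lp} say that $k\in C(d)$. For fixed $k$, the
largest feasible $z$ is the inner minimum in \eqref{eq-maxmin}. The supremum over
$k$ commutes with the outer maximum, which proves the formula. There are at most
$m^2$ programs for each pair of states, and (F1) applies.
\end{proof}

\begin{exa}
The following situation is used in \cite{CdAMR10} to show that matching a move at
$s$ may require a mixed move at $t$. In an MDP of player~1, a move at $s$ leads
to $u$ and $v$ with probability $\frac12$ each, while $t$ has one move to $u$ and
one to $v$. The last line of \eqref{eq-lp} reads
\[
z\le\tfrac12\bigl(k(v)-k(u)\bigr),\qquad z\le\tfrac12\bigl(k(u)-k(v)\bigr).
\]
The optimum is $0$, and no mixed move had to be found.
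\end{exa}

We turn to the fixpoint. Call a rational \emph{short} if its bit size is bounded
by a polynomial in $|G|$, and an affine function short if its coefficients are.
The polynomial may change from one use to the next, but does not depend on $G$.

\begin{lem}\label{lem-short}
In turn-based games and MDPs, all simulation and bisimulation distances are short
rationals.
\end{lem}

\begin{proof}
Regard $d$ as a point of $\R^{S\times S}$. In \eqref{eq-lp} it occurs only on the
right-hand side. Take any of the programs, and any set $B$ of $n+1$ linearly
independent constraints in it. By (F3), the point $(k_B(d),z_B(d))$ at which these
hold with equality is a short affine function of $d$.

For $d\ge p$ the program is feasible, with $k$ bounded and $z$ bounded above, so
by (F2) one of these points is optimal. By Theorem~\ref{thm-step}, then, $d$ is
stable if and only if $d\ge p$ and, for every program and every $B$,
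\[
(k_B(d),z_B(d))\text{ violates a constraint}\qquad\text{or}\qquad
z_B(d)\le d(s,t).
\]
Thus there is a finite family $\mathcal L$ of short affine functions of $d$ whose
signs ($-$, $0$ or $+$) determine whether $d$ is stable.

Let $d^*$ be the least stable function, and let $\mathcal L_0$ consist of the
members of $\mathcal L$ that vanish at $d^*$. Suppose that they all vanish at
$d^*+e$ too, where $e\ne0$. For small $\varepsilon>0$, every member of
$\mathcal L$ has the same sign at $d^*\pm\varepsilon e$ as at $d^*$, so both points
are stable. One of them is below $d^*$ in some coordinate, a contradiction. Hence
$d^*$ is the only common zero of $\mathcal L_0$. It is therefore the solution of a
nonsingular system of $n^2$ short equations, and its entries are short by (F3).

For bisimulation, add the functions $d(u,v)-d(v,u)$ to $\mathcal L$ and argue with
the least symmetric stable function.
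\end{proof}

The family $\mathcal L$ may be exponentially large, but the algorithm never
constructs it.

\begin{thm}[Exact distance]\label{thm-exact}
For turn-based games and MDPs, given states $s,t$ and a rational $r$, deciding
whether $[s\preceq_1t]\le r$ is in NP, and hence in PSPACE. The distance can be
computed exactly in polynomial space, and in particular approximated to any given
precision. The same holds for $[s\simeq_gt]$.
\end{thm}

\begin{proof}
Guess a function $d$ with short rational values, check by Theorem~\ref{thm-step}
that it is stable, and accept if $d(s,t)\le r$. This is sound by
Lemma~\ref{lem-stable}. It is complete because, by Lemma~\ref{lem-short}, the
metric itself is a possible guess. To compute the distance, run through all
guesses and keep the least $d(s,t)$ among the stable ones. For bisimulation, guess
only symmetric functions.
\end{proof}

This completes the proof of the main theorem.

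\begin{rem}
The trans-shipping formulation of \cite{CdAMR10}, which we have not used, comes
from dualizing \eqref{eq-lp}. Let $s,t$ belong to player~1 and let $d\le\theta$.
The first line of \eqref{eq-lp} can be dropped, since adding a constant to $k$
affects no other constraint. The multipliers of the third line then form a mixed
move $y$ at $t$. Those of the second line form a flow, with edge costs $d$, that
ships the successor distribution of $a$ to that of $y$.
\end{rem}

\subsection{Algorithms for the kernel}

Write $\ker d=\{(s,t)\mid d(s,t)=0\}$. For $R\subseteq S^2$, let $d_R$ be $0$ on
$R$ and $\theta$ elsewhere. The next lemma holds for all game structures; the
rescaling in its proof is taken from \cite[Section~3.1]{CdAMR10}.

\begin{lem}\label{lem-refine}
Let $H$ be $\Hs$ or $\Hb$, with least fixpoint $d^*$. Put $R_0=S^2$ and
$R_{i+1}=\ker H(d_{R_i})$. This sequence decreases, and becomes constant at
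$\ker d^*$ within $n^2$ rounds for $\Hs$ and within $n$ rounds for $\Hb$.
\end{lem}

\begin{proof}
Let $K=\ker d^*$. If $k\in C(d_K)$, then
$\theta_1+\varepsilon(k-\theta_1)\in C(d^*)$ for small $\varepsilon>0$, and this
rescaling multiplies $\Pre(k)(s)-\Pre(k)(t)$ by $\varepsilon$. As $H(d^*)$ vanishes
on $K$, so does $H(d_K)$. By monotonicity and induction, the $R_i$ decrease and
contain $K$. When $R_{i+1}=R_i$ we have $H(d_{R_i})\le d_{R_i}$, so
$d^*\le d_{R_i}$ by Lemma~\ref{lem-stable}, and $R_i=K$. Finally, each $R_i$ is
reflexive, and for $\Hb$ it is an equivalence relation. This bounds the number of
rounds.
\end{proof}

\begin{thm}\label{thm-kernel}
For turn-based games and MDPs, the following assertions hold.
\begin{enumerate}
\item The simulation kernel can be computed with $\calo(n^4m)$ linear programs,
each with $n+1$ variables and $\calo(n^2+m)$ constraints.
\item The bisimulation kernel can be computed with $\calo(n^3m)$ feasibility
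problems, each with at most $m$ variables and $n+m+1$ constraints. For constant
$m$ this takes $\calo(n^4)$ arithmetic operations.
\end{enumerate}
\end{thm}

\begin{proof}
Only pairs with $p(s,t)=0$ need testing. Such states have the same owner, so there
are at most $m$ programs \eqref{eq-lp} for the pair, each with at most $m$
constraints in its last line. Lemma~\ref{lem-refine} now gives (1).

For (2) we use the convex-hull test of \cite{CS02,CdAMR10}. The set $C(d_{R_i})$
consists of the valuations that are constant on the classes of $R_i$. Let $P(s)$
be the convex hull of the distributions on classes induced by the moves at $s$.
Then $\Pre(k)(s)$ is the maximum or the minimum, according to the owner, of the
expectation of $k$ over $P(s)$. Distinct polytopes are distinguished by the maximum
of some linear functional, and also by the minimum of one. On distributions, a
functional can be scaled and shifted to be a valuation. So $(s,t)\in R_{i+1}$ if
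and only if $p(s,t)=0$ and $P(s)=P(t)$.

Testing each generator of one polytope for membership in the other takes at most
$2m$ problems, each with at most $m$ nonnegative variables and $n+1$ equations.
For constant $m$, Gaussian elimination reduces such a problem to constant size in
$\calo(n)$ operations. There are at most $n$ rounds of $n^2$ pairs, and computing
the generators takes $\calo(n^2m)$ operations per round.
\end{proof}

\section{Algorithms for Concurrent Games}

\subsection{Reachability values as distances}

Let $[\theta_1,\theta_2]=[0,1]$, and let $G$ have a single observation variable
$q$, with values in $\{0,1\}$. Let $\mathit{val}(s)$ be the supremum of the
probabilities with which player~1 can guarantee to reach a state with $q=1$ from
$s$. By \cite{dAM04}, $\mathit{val}$ is the least fixpoint of
$f\mapsto q\sqcup\Pre(f)$, and hence the least valuation $f$ with
$q\sqcup\Pre(f)\le f$.

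\begin{thm}\label{thm-reach}
Add to $G$ an absorbing state $t$ with $q(t)=0$. Then
$[s\preceq_1t]=\mathit{val}(s)$ for all $s$.
\end{thm}

\begin{proof}
Note that $\Pre(k)(t)=k(t)$ for every $k$. Define $d(u,t)=\mathit{val}(u)$, and
$d(u,v)=1$ for $v\ne t$. Then $d\ge p$. Each $k\in C(d)$ satisfies
$k\le k(t)+\mathit{val}$, so
$\Pre(k)(s)-k(t)\le\Pre(\mathit{val})(s)\le\mathit{val}(s)$. Thus $d$ is stable,
and $[s\preceq_1t]\le\mathit{val}(s)$.

Conversely, let $f(u)=[u\preceq_1t]$. Then $f\ge q$ and $f(t)=0$, and
$f\in C([\preceq_1])$ by the triangle inequality. Stability of the metric gives
$\Pre(f)(s)=\Pre(f)(s)-\Pre(f)(t)\le f(s)$. Hence $\mathit{val}\le f$.
\end{proof}

The square-root-sum problem reduces to comparing reachability values with a
rational \cite{EY08}, and so also to comparing distances with a rational.

\subsection{Algorithms for the metrics and their kernels}

Here, as in \cite{CdAMR10}, we need a decision procedure for the reals. We use the
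following result of Renegar \cite{Renegar92}. Consider prenex sentences over $\R$
with a fixed number of quantifier blocks, of sizes $l_1,\dots,l_j$, built from $N$
integer polynomials of degree at most $D$, where $N,D\ge2$. Such a sentence can be
decided in time $(ND)^{\calo(l_1\cdots l_j)}$ times a polynomial in its length, and
also in polynomial space.

\begin{thm}\label{thm-conc}
For concurrent games and either metric, the following assertions hold.
\begin{enumerate}
\item Whether the distance from $s_0$ to $t_0$ is at most a rational $r$ can be
decided in time $|G|^{\calo(n^2(n+m))}\le|G|^{\calo(|G|^3)}$ times a polynomial in
the size of $r$, and also in PSPACE. An interval of length $\varepsilon$ containing
the distance is found with $\calo(\log(\theta/\varepsilon))$ such decisions.
\item The kernel can be computed in time $|G|^{\calo(n+m)}\le|G|^{\calo(|G|)}$.
\end{enumerate}
\end{thm}

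\begin{proof}
By von Neumann's minimax theorem for matrix games,
\[
\Pre(k)(u)=\max_{x\in\D_1(u)}\min_{b\in\Gamma_2(u)}\E_u^{x,b}(k)
          =\min_{y\in\D_2(u)}\max_{a\in\Gamma_1(u)}\E_u^{a,y}(k).
\]
So \eqref{eq-maxmin} remains true with the outer maximum taken over mixed moves.
Number the moves at each state, so that mixed moves are vectors in $\R^m$, and let
$\psi_{s,t}(d,z)$ be the quantifier-free formula
\[
\bigl(k\in C(d)\wedge x\in\D_1(s)\wedge y\in\D_2(t)\bigr)\ \rightarrow
\bigvee_{b\in\Gamma_2(s),\ a\in\Gamma_1(t)}
\E_s^{x,b}(k)-\E_t^{a,y}(k)\le z .
\]
For $d\ge0$, we have $\Hs(d)(s,t)\le z$ if and only if $p(s,t)\le z$ and
$\psi_{s,t}(d,z)$ holds for all $k,x,y$. By Lemma~\ref{lem-stable},
$[s_0\preceq_1t_0]\le r$ is therefore equivalent to
\begin{equation}\label{eq-sentence}
\exists d\ \forall k,x,y.\quad d\ge p\ \wedge\ d(s_0,t_0)\le r\ \wedge
\bigwedge_{s,t\in S}\psi_{s,t}\bigl(d,d(s,t)\bigr).
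\end{equation}
For bisimulation, add the condition that $d$ is symmetric. The sentence has
polynomial length, degree $2$, and blocks of sizes $n^2$ and $n+2m$. Clearing
denominators and applying Renegar's theorem gives the decision bounds. Binary
search in $[0,\theta]$ gives the approximation.

For (2), the iteration of Lemma~\ref{lem-refine} makes $\calo(n^4)$ tests of the
form $\forall k,x,y.\ \psi_{s,t}(d_R,0)$. Each has a single block of $n+2m$
variables.
\end{proof}

Membership in PSPACE is listed as open in \cite{CdAMR10}, but it follows from
Renegar's theorem for any encoding with a fixed number of blocks. The gain from
\eqref{eq-sentence} is that there are only two blocks, and the second has linear
size.

\section{Conclusion and Open Problems}

The algorithmic results on game metrics follow from two observations. Upper bounds
on the metric are certified by stable functions, and a difference of two
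predecessor values is a single max--min. In turn-based games and MDPs the outer
maximum is finite and the problem is linear. In concurrent games it ranges over
mixed moves and the problem is quadratic.

\medskip\noindent{\bf Open Problems.}
Our arguments do not decide whether the distances of turn-based games, or the
kernels of concurrent games, are computable in polynomial time. The exact
complexity of the concurrent comparison is also left open. A recent preprint
\cite{OpenAI26} announces that existential--universal sentences over the reals can
be decided in the counting hierarchy. Through \eqref{eq-sentence}, that result would
place the comparison in the counting hierarchy too; nothing above depends on it.

\end{document}
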